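\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\qq}[1]{\underline{\smash{#1}}}
\newcommand{\wto}{\rightharpoonup}

\title{A Supermanifold structure on the Space of Fields of Finite Action}
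\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The natural domain of the Dirichlet energy of maps from a closed surface $\Sigma$ to a closed manifold $N$ is $W^{1,2}(\Sigma,N)$. Its elements need not be continuous, so the classical construction of manifolds of mappings does not apply to it. We show that, for every $N$, this space is nevertheless a smooth Hilbert manifold on which the energy is a smooth function. The structure induces the $W^{1,2}$-topology, it is compatible with the classical structures on $W^{1,p}(\Sigma,N)$ for $p>2$, and the critical points of the energy are exactly the harmonic maps. A two-form may be added to the energy. We then construct a Hilbert supermanifold of fields $(\phi,F,\psi)$ of the critical regularity $W^{1,2}\times L^2\times W^{1/2,2}$, on which the action of the supersymmetric sigma model is supersmooth. As an application, we obtain the Morse lemma, with a finite-dimensional model of the critical locus, in the topology defined by the action itself.

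\vspace{4mm}\noindent
\textit{Key words:} manifolds of mappings, critical Sobolev exponent, harmonic maps, supergeometry, sigma models
\end{abstract}

\section{Introduction}\label{ChapIntro}

Manifolds of mappings were introduced in order to regard the functionals of geometry and physics as smooth functions and their Euler--Lagrange equations as equations for critical points. The construction of Eells \cite{Ee} and Palais \cite{Pa2} makes $W^{k,p}(M,N)$ a smooth Banach manifold if $kp>\dim M$. For geodesics, this covers the space of all curves of finite energy, and it is the basis of Morse theory on Hilbert manifolds \cite{Pa1}. For theories with fermions, Hanisch \cite{Ha} constructed a supermanifold $\qq{SC}^\infty(X,Y)$ of smooth morphisms in the framework of Molotkov and Sachse \cite{Mol,Sa}. One of his aims was to provide supersymmetric actions with a domain on which their critical points can be studied.

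In dimension two, these constructions miss the space determined by the action. A map of finite energy lies in $W^{1,2}(\Sigma,N)$, where $kp=\dim\Sigma$. Every neighbourhood of a constant map contains maps that reach the whole component of $N$, so the exponential map of $N$ gives no charts. Indeed, $W^{1,2}(\Sigma,N)$ is not a submanifold of the surrounding Sobolev space (Remark \ref{RemSharp}). It is therefore customary to work on a smaller space. Sacks and Uhlenbeck \cite{SU} replace the energy by a functional on $W^{1,2\alpha}$, $\alpha>1$. The variational theory of Dirac-harmonic maps \cite{CJLW} uses $W^{1/2,2}$-spinors along $W^{1,2\alpha}$-maps \cite{JZ}. See also \cite{FM} for the local analysis near a harmonic map.

Some results are known at critical exponents. Schoen and Uhlenbeck \cite{ScU} proved that smooth maps are dense, and Brezis and Nirenberg \cite{BN} developed the homotopy theory. Basor and Pickrell \cite{BP} showed that the loop group $W^{1/2,2}(S^1,SU(2))$ is a topological manifold. Differentiable structures on other critical spaces appear in the work of Takhtajan and Teo \cite{TT} on Weil--Petersson circle homeomorphisms and of Oh and Tataru \cite{OT} on caloric connections. We know of no earlier smooth structure on $W^{1,2}(\Sigma,N)$, for general $N$, on which the energy is differentiable.

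\medskip
In this work we construct such a structure. Let $\omega$ be any two-form on $N$ and put
\begin{equation}\label{EqEnergy}
\E(u):=\frac12\int_\Sigma|du|^2+\int_\Sigma u^*\omega .
\end{equation}
By a theorem of Gr\"uter \cite{Gr}, this is the general form of a coercive, conformally invariant functional of quadratic growth in two dimensions. Theorem \ref{ThmMain} states that $W^{1,2}(\Sigma,N)$, with its norm topology, is a smooth Hilbert manifold such that
\[
W^{1,p}(\Sigma,N)\hookrightarrow W^{1,2}(\Sigma,N)\hookrightarrow W^{1,q}(\Sigma,\R^m)\quad(q<2<p)
\qquad\text{and}\qquad \E:W^{1,2}(\Sigma,N)\to\R
\]
are smooth. The critical points of $\E$ are the solutions of the Euler--Lagrange equation, and the Hessian is the usual second variation. Theorem \ref{ThmSuper} is the corresponding statement for the supersymmetric sigma model, with all fields at their critical regularity. Corollary \ref{CorMorse} is the resulting Morse lemma.

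The idea is as follows. A curve in $N$ is parametrised, with the same energy, by its development in a tangent space. On a surface, we replace the time along the curve by the length scale. Parallel transport along the mollifications of $u$ gives a frame $e$ of $u^*TN$. This is a variant of Tao's caloric gauge \cite{Tao}, and the use of frames in this subject goes back to H\'elein \cite{He}. The form $e^tdu$ is not exact, so we project it onto the exact forms. The projection loses a part of the energy which is given by a compact operator, by the commutator theorem of Coifman, Rochberg and Weiss \cite{CRW}. We restore that part by an operator square root, as in Palais' proof of the Morse lemma \cite{Pa1}. Each of these steps is differentiable only with an arbitrarily small loss of integrability. The main point is that two such charts differ by a smooth gauge transformation and by operators that \emph{gain} integrability. The loss therefore does not occur in the changes of charts.

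The structure we obtain depends on $\omega$ and on auxiliary choices, such as a mollifier. We do not claim that reparametrisations or supersymmetries act smoothly. Bubbling is not affected, so no Palais--Smale condition is asserted.

Chapter \ref{ChapPre} contains the operator calculus and the construction of the frame. Chapter \ref{ChapSuper} recalls what we need from supergeometry and defines the action. In Chapter \ref{ChapSmooth} we construct the smooth structure, and in Chapter \ref{ChapSSmooth} the supersmooth one.

\medskip\noindent
{\bf Notations and Conventions}: $\Sigma$ is a closed oriented Riemannian surface, and $N\subset\R^m$ is a compact submanifold without boundary, with the induced metric.
\begin{itemize}
\item $W^{s,p}$ is the Bessel potential space, with norm $\|v\|_{s,p}=\|(1+\Delta)^{s/2}v\|_p$. Operator norms are taken on the complexifications, so that they interpolate.
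\item For $1<q<2$ we put $1/q^*:=1/q-1/2$. Thus $W^{1,q}\subset L^{q^*}$.
\item A map is \emph{$C^k$ in $W^{s,p-}$} if it is $C^k$ in $W^{s,q}$ for all $1<q<p$. The same convention applies to $L^{p-}$, with $p=\infty$ allowed.
\item $\M:=W^{1,2}(\Sigma,N)$ is the set of maps in $W^{1,2}(\Sigma,\R^m)$ with values in $N$ almost everywhere. For $p>2$, $\M^p:=W^{1,p}(\Sigma,N)$ carries its usual manifold structure.
\item $\Lambda=\Lambda^{\ev}\oplus\Lambda^{\odd}$ denotes a finite-dimensional Grassmann algebra.
\end{itemize}

\section{Analytic Prerequisites}\label{ChapPre}

We begin with families of operators that are bounded, but differentiable only with a loss. Put $I:=(3/2,3)$. This interval is invariant under passing to the dual exponent. A \emph{scale} is the family $\sE^p$, $p\in I$, of spaces of $W^{s,p}$-sections of a vector bundle over $\Sigma$, with $s$ fixed. The parameter $z$ runs through an open set of a Banach space, and $0\le k\le\infty$. For $k=0$, it may run through any metric space.

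\begin{Def}\label{DefTame}
Let $G(z)$ be a family of operators between scales $\sE$ and $\sF$.
\begin{enumerate}
\item $G$ is \emph{$C^k$-tame} if it is locally bounded in $L(\sE^p,\sF^p)$ for all $p\in I$, and $C^k$ in $L(\sE^p,\sF^q)$ for all $q<p$ in $I$. We also use this notion on open subintervals of $I$.
\item $G$ is \emph{$C^k$-negligible} if, for all $p,q\in I$, it is a $C^k$-family of compact operators in $L(\sE^p,\sF^q)$. We write $G\equiv G'$ if $G-G'$ is negligible.
\item A tame family $X$ on $\sE$ is \emph{small} if $(\zeta-X(z))^{-1}$ exists on each $\sE^p$ for $|\zeta|\ge\frac12$, and is bounded uniformly in $\zeta$ and locally uniformly in $z$.
\end{enumerate}
\end{Def}

The basic examples are the following. A pseudodifferential operator of order $l$ is tame from $W^{s,p}$ to $W^{s-l,p}$. One of order $l-1$ is negligible between the same scales, by Rellich's theorem and $|1/p-1/q|<1/2$. In particular, let $g(z)$ be a matrix function that is $C^k$ with values in $C^\infty$. Then $g$ commutes, up to a negligible family, with any such operator acting componentwise. Finally, multiplication by a function that is locally bounded in $L^\infty$ and $C^k$ in $L^{\infty-}$ is tame on the scale $L^p$.

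\begin{Lemma}\label{LemCalc}
\begin{enumerate}
\item Sums and products of tame families are tame. A product of a tame and a negligible family, in either order, is negligible.
\item Let $G$ be tame and $z_n\to z$. If $x_n\to x$ strongly (weakly) in $\sE^p$, then $G(z_n)x_n\to G(z)x$ strongly (weakly) in $\sF^p$.
\item If $G$ is tame and has a locally bounded inverse on each $\sE^p$, then $G^{-1}$ is tame.
\item Let $\varphi$ be holomorphic on the unit disc. If $X$ is small, then $\varphi(X)$ is tame. If $X'$ is also small, $G$ is tame and $X'G\equiv GX$, then $\varphi(X')G\equiv G\varphi(X)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Insert an intermediate exponent between the two factors.

(b) For strong convergence, use local boundedness and the density of $\sE^r$, $r>p$. For weak convergence, note that $G(z_n)x_n$ is bounded in $\sF^p$ and converges weakly in $\sF^q$ for $q<p$.

(c) The identity $G(z')^{-1}-G(z)^{-1}=-G(z')^{-1}(G(z')-G(z))G(z)^{-1}$ gives continuity in $L(\sE^p,\sE^q)$ for $q<p$. With intermediate exponents, it also gives $DG^{-1}=-G^{-1}(DG)G^{-1}$. Now use induction on $k$.

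(d) By (c), the resolvent is tame as a family in $(z,\zeta)$. Integrate it against $\varphi$ over $|\zeta|=\frac34$. For the second claim, use (a) and
\[
(\zeta-X')^{-1}G-G(\zeta-X)^{-1}=(\zeta-X')^{-1}(X'G-GX)(\zeta-X)^{-1}.\qedhere
\]
\end{proof}

A family $C(z)$ of operators between reflexive spaces is called \emph{completely continuous} if $z_n\to z$ and $x_n\wto x$ imply $C(z_n)x_n\to C(z)x$. Equivalently, it is a norm continuous family of compact operators. By Lemma \ref{LemCalc} (b), this property is preserved under multiplication by tame families on either side.

Since $W^{1,2}(\Sigma)\subset\mathrm{BMO}$, the commutator theorem (\cite{CRW}, see also \cite[Chapter 1]{Tay}) gives
\begin{equation}\label{EqCRW}
\|[P,a]\|_{L^p\to L^p}\le C_p\|a\|_{1,2}\qquad(1<p<\infty)
\end{equation}
for every classical pseudodifferential operator $P$ of order zero and every function $a\in W^{1,2}\cap L^\infty$. Approximation by smooth functions shows that $[P,a]$ is compact.

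\bigskip
We turn to the frame. Let $\pi:N_\delta\to N$ be the nearest point projection of a small tubular neighbourhood, and let $\Pi(y)$ be the orthogonal projection onto $T_{\pi(y)}N$. Fix a compactly supported $\mathfrak{so}(m)$-valued one-form $\Omega$ on $\R^m$ which equals $[\Pi,d\Pi]$ on $N_\delta$. Then $\Pi$ is parallel on $N_\delta$ for the connection $d+\Omega$. Fix also a radial mollifier $\rho$ supported in the unit disc. For small $t\geq0$ and $v:\Sigma\to\R^m$, put
\[
v_t(x):=\int_{T_x\Sigma}\rho(\xi)\,v(\exp_xt\xi)\,d\xi,\qquad m_tv(x):=t^{-2}\int_{B_t(x)}|v| .
\]
Then $|v_t|\le Cm_tv$ and $|\partial_tv_t|+|dv_t|\le Cm_t(dv)$.

Let $u_*\in\M$ and $\bar U:=\{u\in\M\mid\|u-u_*\|_{1,2}\le\varepsilon\}$. The corresponding open ball is denoted by $U$. As in \cite{ScU}, Poincar\'e's inequality gives $\mathrm{dist}(u_t(x),N)\le C\|du\|_{L^2(B_t(x))}$ for $u\in\M$. We can therefore choose $t_0$ and $\varepsilon$ such that
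\begin{equation}\label{EqTube}
u_t(\Sigma)\subset N_{\delta/2}\quad(0<t\le t_0),\qquad |u_{t_0}-(u_*)_{t_0}|<\delta/2\qquad\text{for all }u\in\bar U .
\end{equation}
We will decrease $\varepsilon$ finitely many times.

\begin{Lemma}\label{LemConn}
Smooth maps are dense in $\M$. For each neighbourhood $U'$ of $u_*$ and $p>2$, there are an open neighbourhood $U_1\subset U'$ of $u_*$ and a smooth map $u_1\in U'$ with the following property. Every $u\in U_1\cap\M^p$ can be joined to $u_1$ by a path in $U'$ that is continuous in $\M^p$.
\end{Lemma}

\begin{proof}
The map $(t,u)\mapsto\pi(u_t)$ is continuous on $[0,t_0]\times U$, both for the $W^{1,2}$- and for the $W^{1,p}$-topology. This gives density. Choose $t_1>0$, and then $U_1$, so small that the paths $\pi(u_t)$, $0\le t\le t_1$, and $\pi((1-s)u_{t_1}+s(u_*)_{t_1})$, $0\le s\le1$, lie in $U'$ for all $u\in U_1$.
\end{proof}

Let $h(v)(x)\in O(m)$ be the parallel transport along $t\mapsto v_t(x)$ from $t=t_0$ to $t=0$. We will see that this path has finite length for almost all $x$. Let $\ell(v)(x)$ be the transport along the segment from $(u_*)_{t_0}(x)$ to $v_{t_0}(x)$. Put $\Pi_0:=\Pi((u_*)_{t_0})$, and let $E\subset\Sigma\times\R^m$ be the image of this smooth family of projections. The \emph{frame} is the matrix function
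\[
e(v):=h(v)\,\ell(v)\,\Pi_0 .
\]
By \eqref{EqTube}, all paths stay in $N_\delta$ if $u\in\bar U$. Hence
\begin{equation}\label{EqFrame}
e^te=\Pi_0,\qquad ee^t=\Pi(u)\qquad\text{for }e=e(u),\ u\in\bar U .
\end{equation}
We write $\dot e(v)V$ for the derivative of $e$ in the direction $V$, taken pointwise on $\Sigma$.

\begin{Prop}\label{PropFrame}
Let $1<q<2<p$. All spaces below consist of $\R^m$- or matrix-valued functions.
\begin{enumerate}
\item We have $|e|\le1$ in operator norm. The map $e:W^{1,2}\to W^{1,2}$ is continuous and bounded on bounded sets. The map $e:W^{1,p}\to W^{1,p}$ is smooth, with differential $\dot e$.
\item $\|\dot e(v)V\|_{q^*}\le C_q(1+\|v\|_{1,2})\|V\|_{1,q}$ and $\|\dot e(v)V\|_\infty\le C_p(1+\|v\|_{1,p})\|V\|_\infty$.
\item If $v_n\wto v$ in $W^{1,2}$ and $V_n\wto V$ in $W^{1,q}$, then $e(v_n)\to e(v)$ and $\dot e(v_n)V_n\to\dot e(v)V$ in measure.
\item If $v(z)$ is $C^k$ in $W^{1,2-}$, then so is $e(v(z))$. Moreover, $\dot e(v(z))$ is $C^k$ in $L(W^{1,q},L^r)$ for $r<q^*$.
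\end{enumerate}
\end{Prop}

\begin{proof}
The factor $\ell$ is a smooth map $L^1\to C^\infty$, and $|\dot\ell(v)V|\le C(1+\|v\|_1)\|V\|_1$. It therefore suffices to consider $h$.

Let $\mathsf M$ be the maximal operator, and put $Jf:=\int_0^{t_0}m_tf\,dt$. Then $Jf(x)\le\int|f(y)|\,\mathrm{dist}(x,y)^{-1}dy$, so $J$ maps $L^q\to L^{q^*}$ and $L^p\to L^\infty$. Let $\mathcal C:=W^{1,1}([0,t_0],\R^m)$, and let $\gamma_v(x)\in\mathcal C$ be the path $t\mapsto v_t(x)$. Its norm is at most $C(|v_{t_0}|+J(dv))(x)$. Thus $v\mapsto\gamma_v$ is a bounded linear map
\[
W^{1,q}\to L^{q^*}(\Sigma,\mathcal C),\qquad W^{1,p}\to L^\infty(\Sigma,\mathcal C).
\]
It is compact as a map $W^{1,q}\to L^1(\Sigma,\mathcal C)$. Indeed, the interval $t\le\tau$ contributes at most $C\tau\|dv\|_1$ to the length, and the remaining part is a smoothing operator.

Call a map between Banach spaces \emph{moderate} if it is smooth and each of its derivatives grows at most polynomially. By Taylor's formula and H\"older's inequality, composition with a moderate map is smooth on $L^\infty$ and preserves the property of being $C^k$ in $L^{\infty-}$. For $\gamma\in\mathcal C$, let $h_t$ solve $\partial_th_t=-\Omega(\partial_t\gamma)h_t$ with $h_{t_0}=1$. The derivatives of $h_t$ with respect to the coefficient $\Omega(\partial_t\gamma)\in L^1$ are iterated integrals with orthogonal factors, so they are bounded. Hence $\gamma\mapsto(h_t)_t$ is a moderate map $\mathcal C\to C^0$. Since $h(v)=h_0(\gamma_v)$ and $\dot h(v)V=Dh_0(\gamma_v)\gamma_V$, we obtain (c) and the second half of (d).

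Let $R^\Omega$ be the curvature. The variation of parallel transport is given by
\begin{equation}\label{EqVar}
h_0^{-1}\delta h_0=\Omega(\delta\gamma(t_0))-h_0^{-1}\Omega(\delta\gamma(0))h_0-\int_0^{t_0}h_t^{-1}R^\Omega(\partial_t\gamma,\delta\gamma)h_t\,dt .
\end{equation}
Taking $\delta\gamma=\gamma_V$ yields
\[
|\dot h(v)V|\le C\Bigl(|V|+|V_{t_0}|+\int_0^{t_0}m_t(dv)\,m_tV\,dt\Bigr).
\]
This gives the second estimate in (b). Moreover, $m_tV(x)\le C\,\mathsf MV(y)$ for all $y\in B_t(x)$, so the integral is at most $CJ(|dv|\,\mathsf MV)$. The first estimate now follows from $\||dv|\,\mathsf MV\|_q\le C\|dv\|_2\|V\|_{q^*}$.

Finally, we apply \eqref{EqVar} to a variation of the point $x\in\Sigma$. For smooth $v$, this gives
\begin{equation}\label{EqDh}
dh(v)=\Phi(\gamma_v)\bigl(dv,\,dv_{t_0},\,\beta(v,v)\bigr),\qquad\beta(v,v'):=(\partial_tv_t\otimes dv'_t)_t\in L^1(0,t_0),
\end{equation}
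where $\Phi$ is a bounded moderate map with values in linear maps. Pointwise on $\Sigma$, we have
\[
|\beta(v,v')|\le C\,J(dv)\,\mathsf M(dv'),\qquad
|\beta(v,v')|^2\le C\,\|dv\|_2\|dv'\|_2\,\mathsf M(dv)\,\mathsf M(dv').
\]
The second bound follows from the Cauchy--Schwarz inequality, $m_tf\le C\min(\mathsf Mf,\|f\|_2/t)$ and $\int_0^\infty\min(a,b/t)^2dt=2ab$; this device is due to Hedberg \cite{Hed}. Hence the bilinear map $\beta$ is continuous from $W^{1,r}\times W^{1,r}$ to $L^r$ for $r=p$, $r=2$ and $r=2-$. By density, \eqref{EqDh} holds for all $v\in W^{1,2-}$. It implies the first half of (d) and the smoothness in (a). The continuity in $W^{1,2}$ follows by dominated convergence, since $\Phi$ is bounded.
\end{proof}

\section{Supergeometry}\label{ChapSuper}

We use the functorial definition of \cite{Mol,Sa}; complete proofs of its basic properties can be found in \cite{AL,Sch}. A Banach superspace $V=V_0\oplus V_1$ defines the functor $\qq V(\Lambda):=(V\otimes\Lambda)_0$. An open set $O\subset V_0$ defines the superdomain $\qq V|_O$ of all points whose real part lies in $O$. A natural transformation between superdomains is \emph{supersmooth} if its components are smooth and have $\Lambda^{\ev}$-linear differentials. Supermanifolds are obtained by gluing superdomains along supersmooth isomorphisms.

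Supersmooth maps $\qq V|_O\to\qq W$ correspond bijectively to their \emph{skeleta}. These are the sequences of smooth maps $O\to\mathrm{Alt}^j(V_1;W_{j\bmod 2})$, $j\geq 0$, which form the Taylor coefficients in the odd variables (loc.\ cit.). We call the points of $O\times(V_1\otimes\Lambda^{\odd})$ \emph{special}. Thus a point is special if its even coordinate is real.

\begin{Lemma}\label{LemSkel}
A family of smooth maps $O\times(V_1\otimes\Lambda^{\odd})\to\qq W(\Lambda)$ which is natural in $\Lambda$ extends uniquely to a supersmooth map $\qq V|_O\to\qq W$.
\end{Lemma}

\begin{proof}
Evaluate the family at $(w,\sum_{i=1}^jv_i\theta_i)$, where the $\theta_i$ generate $\Lambda$. By naturality under scalings and permutations of the $\theta_i$, the coefficient of $\theta_1\cdots\theta_j$ is alternating and homogeneous of degree one in each $v_i$. Since it is smooth, it is multilinear, and it depends smoothly on $w$ in norm. These coefficients form a skeleton. The corresponding supersmooth map agrees with the given family at the points considered. It then agrees with it at all special points, because each of them is the image of such a point under a homomorphism of Grassmann algebras.
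\end{proof}

Let $S$ be the real spinor bundle of a spin structure on $\Sigma$. We take Clifford multiplication $c$ to be symmetric, so that the Dirac operator $D$ on $S\otimes\R^m$ is skew-adjoint. Consider the supermanifold $\Sigma^{2|2}=(\Sigma,\Gamma(\bigwedge S^*))$. A point of $\qq{SC}^\infty(\Sigma^{2|2},N)$ has three component fields \cite{DF,JKT}: a map $\phi$, an even section $F$ of $\phi^*TN$, and an odd section $\psi$ of $S\otimes\phi^*TN$. We consider the actions
\begin{equation}\label{EqAction}
\Ss(\phi,F,\psi):=\E(\phi)+\frac12\int_\Sigma\Bigl(\langle\psi,D\psi\rangle-|F|^2+\mathcal T_\phi(d\phi,\psi,\psi)+\mathcal R_\phi(\psi,\psi,\psi,\psi)\Bigr).
\end{equation}
Here $\mathcal T$ and $\mathcal R$ are arbitrary smooth tensors over $\Sigma\times N$ which are alternating in the spinor arguments. Since $\psi$ is tangent to $N$, the first term under the integral is that of the Dirac operator along $\phi$. Up to normalisation, the supersymmetric sigma model is the case where $\omega=0$, $\mathcal T=0$, and $\mathcal R$ is given by the curvature of $N$. Since $W^{1/2,2}\subset L^4$, the action is finite for
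\begin{equation}\label{EqFields}
\phi\in\M,\qquad F\in L^2(\phi^*TN),\qquad\psi\in W^{1/2,2}(S\otimes\phi^*TN)\otimes\Lambda^{\odd}.
\end{equation}
Sections along $\phi$ are understood as $\R^m$-valued sections that are fixed by $\Pi(\phi)$.

Multiplication by a function in $W^{1,2}\cap L^\infty$ is bounded on $L^3$ and on $W^{1,3/2}$, hence by interpolation on $W^{1/2,2}$. For $p>2$, the projections $\Pi(\phi)$ therefore depend smoothly on $\phi\in\M^p$, and the fields $(F,\psi)$ form a smooth super vector bundle over $\M^p$. We denote its total space by $\F^p$. This is the classical Banach supermanifold of fields, and $\Ss$ is supersmooth on it.

\section{The smooth structure of $W^{1,2}(\Sigma,N)$}\label{ChapSmooth}

We construct a chart near an arbitrary $u_*\in\M$, using $\bar U$, $E$ and $e=e(u)$ from Chapter \ref{ChapPre}. Put $\Hh^r:=W^{1,r}(E)$. The model space is $\Hh:=\Hh^2$, with the scalar product $\langle\,,\rangle_1$ of $W^{1,2}(\Sigma,\R^m)$. We fix the dual exponents $q_0:=5/3$ and $p_0:=5/2$.

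Let $\dd v:=(v,dv)$ and $\dd^\dagger(v,\alpha):=(1+\Delta)^{-1}(v+d^*\alpha)$. Then $\dd:W^{1,2}\to L^2$ is an isometry with adjoint $\dd^\dagger$, and the projection $P:=\dd\dd^\dagger$ is a pseudodifferential operator of order zero. A bounded matrix function $a$ defines the Toeplitz operator
\[
T_a:=\dd^\dagger a\,\dd
\]
on the scale $W^{1,p}(\Sigma,\R^m)$. Its adjoint is $T_{a^t}$.

Let $*$ be the Hodge star on one-forms, extended by zero on functions. Then $\dd^\dagger{*}\,\dd=0$. Choose a smooth, compactly supported map $b:\R^m\to\mathfrak{so}(m)$ such that $2u^*\omega=\langle *\,b(u)du,du\rangle\,\mathrm{vol}$. We call $e$, $e^t$ and $b=b(u)$ the \emph{symbols}. Proposition \ref{PropFrame} holds for all three of them, up to a constant in the bound $|e|\le 1$. Define the self-adjoint operators
\begin{equation}\label{EqKZ}
K:=T_{ee^t}-T_eT_{e^t}=\dd^\dagger[P,e][e^t,P]\,\dd,\qquad Z:=\dd^\dagger{*}\,b\,\dd=\dd^\dagger{*}\,[b,P]\,\dd .
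\end{equation}
By \eqref{EqCRW} and Proposition \ref{PropFrame} (a), they are compact on $W^{1,p}$ for $1<p<\infty$, and norm continuous in $u\in\bar U$. For $\tau>0$, put
\begin{gather*}
K_0:=(1-\exp(-\tau\Delta))K(1-\exp(-\tau\Delta)),\qquad Z_0:=(1-\exp(-\tau\Delta))Z(1-\exp(-\tau\Delta)),\\
\Xi:=(1-K_0)^{-1}T_e,\qquad X:=\Xi^*(K_0+Z_0)\,\Xi,
\end{gather*}
where $\Xi^*=T_{e^t}(1-K_0)^{-1}$. By compactness, $K_0(u_*)$ and $Z_0(u_*)$ tend to zero in norm as $\tau\to0$. We choose $\tau$, and then $\varepsilon$, such that $\|K_0\|,\|X\|\le\frac14$ on $W^{1,p}$ for all $u\in\bar U$ and $p=\frac32,3$. By interpolation, the same bounds hold for all $p\in I$. The chart will be
\begin{equation}\label{EqChart}
\Psi:\bar U\to\Hh,\qquad\Psi(u):=G(u)u+\Theta u,\qquad G:=\Pi_0\sqrt{1+X}\;T_{e^t}.
\end{equation}
Here $\Theta$ is a fixed operator of finite rank, with smooth kernel and values in sections of $E$. It is chosen in Lemma \ref{LemLin}.

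We call a family of operators \emph{elementary} if it is a sum of products of symbols, fixed pseudodifferential operators, $(1-K_0)^{-1}$, and operators $\varphi(X)$ as in Lemma \ref{LemCalc} (d). By that lemma and Proposition \ref{PropFrame}, elementary families have the following properties.
\begin{itemize}
\item They are uniformly bounded on $\bar U$, and $C^0$-tame for the weak topology of $\bar U$. This topology is compact and metrisable.
\item They are $C^k$-tame along every map $z\mapsto u(z)\in\bar U$ that is $C^k$ in $W^{1,2-}$.
\item They are smooth in norm on $U\cap\M^p$ for $p>2$.
\end{itemize}
In particular, $\Psi$ is continuous, and $\Psi:U\cap\M^p\to\Hh^p$ is smooth for $2<p<3$. By the Leibniz rule, the derivative of an elementary family $G'$ in a direction $V$ has the form
\begin{equation}\label{EqLeibniz}
\dot G'[V]=\sum_\nu\oint_{|\zeta|=3/4}A_\nu(\zeta)\,(\dot a_\nu V)\,B_\nu(\zeta)\,d\zeta .
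\end{equation}
The sum is finite, and each $a_\nu$ is a symbol. Up to scalar factors, $A_\nu$ and $B_\nu$ are products of elementary families and resolvents of $X$. We use \eqref{EqLeibniz} as the definition of $\dot G'[V]$ for all $u\in\bar U$ and $V\in W^{1,q}$.

A \emph{remainder} is a finite sum of expressions $G_1R_0G_2u$, where $G_1,G_2$ are elementary and $R_0$ is a fixed negligible operator. We write $\sim$ for equality up to a remainder.

\begin{Lemma}\label{LemIdent}
On $\bar U$, we have
\[
\Psi(u)\sim\sqrt{1+X}\;T_{e^t}u,\qquad u\sim\Xi\,(1+X)^{-1/2}\,\Psi(u).
\]
The function $\kappa(u):=2\E(u)-\|\Psi(u)\|_{1,2}^2$ is a finite sum of terms $\langle G_1R_0G_2u,G_3u\rangle_1$, with $G_i$ elementary and $R_0$ fixed and negligible.
\end{Lemma}

\begin{proof}
Put $v:=T_{e^t}u$. Since $X$ has the left factor $T_{e^t}$, so has $\sqrt{1+X}\,T_{e^t}$. Moreover, $(1-\Pi_0)T_{e^t}=[\dd^\dagger,\Pi_0]e^t\dd$, and this commutator is negligible. This proves the first relation.

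As $du$ is tangent to $N$, \eqref{EqFrame} gives
\[
u-T_{ee^t}u=(1+\Delta)^{-1}(1-ee^t)u\sim0 .
\]
Hence $u\sim T_ev+K_0u$, that is, $u\sim\Xi v$. The second relation follows.

Finally, $2\E(u)=\langle(T_{ee^t}+Z)u,u\rangle_1-\langle(1+\Delta)^{-1}ee^tu,u\rangle_1$. Up to terms of the stated form, this equals successively
\[
\|v\|_{1,2}^2+\langle(K_0+Z_0)u,u\rangle_1,\qquad\langle(1+X)v,v\rangle_1=\|\sqrt{1+X}\,v\|_{1,2}^2,\qquad\|\Psi(u)\|_{1,2}^2 .\qedhere
\]
\end{proof}

\begin{Cor}\label{CorProper}
Let $2\le r<3$. If $u\in\bar U$ and $\Psi(u)\in\Hh^r$, then $u\in W^{1,r}$. If $u_n\wto u$ in $\bar U$ and $\Psi(u_n)$ converges in $\Hh^r$, then $u_n\to u$ in $W^{1,r}$.
\end{Cor}

\begin{proof}
We have $u=\Xi(1+X)^{-1/2}\Psi(u)+R(u)u$, where $R$ is $C^0$-negligible for the weak topology of $\bar U$. The second summand lies in $W^{1,r}$, and it converges there by complete continuity. The first summand converges by Lemma \ref{LemCalc} (b).
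\end{proof}

Next we linearise $\Psi$. For $q<2$, multiplication by $e$ is bounded on $W^{1,q}$. For $u\in\bar U$ and $\xi\in\Hh^q$, we put
\[
L(u)\xi:=G(u)(e\xi)+\dot G[e\xi]\,u+\Theta(e\xi).
\]
If $u\in U\cap\M^p$, then $e$ maps $\Hh^p$ isomorphically onto $T_u\M^p$, and $L(u)=D\Psi(u)\circ e$.

\begin{Lemma}\label{LemLin}
One can choose $\Theta$ and $\varepsilon$ such that the following holds.
\begin{enumerate}
\item $L(u)$ is invertible on $\Hh^q$ for $u\in\bar U$ and $q_0\le q<2$. The operators $\Gamma(u):=eL(u)^{-1}$ are uniformly bounded from $\Hh^{q_0}$ to $W^{1,q_0}$.
\item If $u\in U\cap\M^p$ with $2<p<3$, then $L(u)$ is invertible on $\Hh^p$.
\item Let $z\mapsto u(z)\in\bar U$ be continuous in $W^{1,2}$ and $C^k$ in $W^{1,2-}$. Then $\Gamma(u(z))$ is $C^k$-tame on the interval $(q_0,2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first show that $L-1$ is completely continuous on $\Hh^q$ for $q_0\le q<2$, where $\bar U$ carries the norm topology. By \eqref{EqFrame},
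\[
T_{e^t}(e\xi)=\xi+\dd^\dagger\bigl(0,(e^tde-d\Pi_0)\xi\bigr).
\]
Multiplication by $f\in L^2$ maps $W^{1,q}\to L^q$ with norm at most $C\|f\|_2$. It is compact, by approximation of $f$ with bounded functions. So the last term is completely continuous. The same holds for $X$ by \eqref{EqKZ}, and hence for $\sqrt{1+X}-1=X\varphi(X)$ with a suitable $\varphi$.

It remains to treat $\dot G[e\xi]u$. Let $u_n\to u$ and $\xi_n\wto\xi$. By Proposition \ref{PropFrame} (b) and (c), the functions $\dot a_\nu(u_n)(e(u_n)\xi_n)$ are bounded in $L^{q^*}$ and converge in measure. The factors $B_\nu(\zeta)u_n$ converge in $L^2$. By H\"older's inequality and Vitali's theorem, the products converge in $L^q$. Now apply $A_\nu(\zeta)$ and integrate over $\zeta$.

If $u\in\M^p$, the same terms are compact on $\Hh^p$. Here we use that $de$ and $B_\nu u$ lie in $L^p$, that $\Hh^p\subset C^0$ is compact, and the second estimate of Proposition \ref{PropFrame} (b).

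In particular, for $\Theta=0$, $L(u_*)$ is Fredholm of index zero on $\Hh^{q_0}$. Choose an operator $\Theta_0$ of finite rank such that adding it makes $L(u_*)$ invertible. Let $\Theta$ be an operator of finite rank with smooth kernel which is sufficiently close to $\Theta_0e(u_*)^t$ in $L(W^{1,q_0},\Hh^{q_0})$. With this $\Theta$, the operator $L(u_*)$ is invertible. By norm continuity, $L(u)$ has a uniformly bounded inverse on $\Hh^{q_0}$ once $\varepsilon$ is small. On the smaller spaces in (a) and (b), $L(u)$ is injective and has index zero, so it is invertible. For $q<2$, the inverse is again norm continuous.

To prove (c), note that multiplication by $e$ is tame on $W^{1,q}$ for $q$ in $(q_0,2)$, by Proposition \ref{PropFrame} (a) and (d). The map $V\mapsto(\dot a_\nu V)B_\nu u$ is tame from $W^{1,q}$ to $L^q$ on this interval. This follows from parts (b) and (d) of that proposition, since $B_\nu u$ is bounded in $L^2$ and $C^k$ in $L^{2-}$. Hence $L$ is tame, and Lemma \ref{LemCalc} (c) applies.
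\end{proof}

The map $\Psi$ is not known to be differentiable on $\M$ in any sense that would allow us to use the inverse function theorem. We invert it on $\M^{p_0}$ instead and then pass to the limit.

\begin{Prop}\label{PropChart}
The map $\Psi$ is a homeomorphism from an open neighbourhood $U_1$ of $u_*$ in $\M$ onto an open set $O\subset\Hh$. Its inverse $\sigma$ is smooth in $W^{1,2-}$, and $D\sigma=\Gamma\circ\sigma$.
\end{Prop}

\begin{proof}
By Corollary \ref{CorProper} and weak compactness, there is $\delta_1>0$ such that for $u\in\bar U$
\begin{equation}\label{EqStay}
\|u-u_*\|_{1,q_0}\le\delta_1\ \text{ and }\ \|\Psi(u)-\Psi(u_*)\|_{1,2}\le\delta_1\quad\Longrightarrow\quad\|u-u_*\|_{1,2}\le\varepsilon/2 .
\end{equation}
Let $C_0$ be a bound for $\Gamma(u):\Hh\to W^{1,q_0}$. Let $B\subset\Hh$ be the open ball about $\Psi(u_*)$ of radius $\min(\delta_1,\delta_1/4C_0)$, and put $B':=B\cap\Hh^{p_0}$. Apply Lemma \ref{LemConn} with $p=p_0$ to
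\[
U':=\{u\in U\mid\Psi(u)\in B,\ \|u-u_*\|_{1,q_0}<\delta_1/2\}.
\]
This yields $U_1$ and $u_1$.

By Lemma \ref{LemLin} (b), $\Psi:U\cap\M^{p_0}\to\Hh^{p_0}$ is a local diffeomorphism. For $w\in B'$, we lift the segment from $\Psi(u_1)$ to $w$, starting at $u_1$. As long as the lift exists, it moves by less than $\delta_1/2$ in $W^{1,q_0}$. By \eqref{EqStay}, it stays in the ball of radius $\varepsilon/2$. By Corollary \ref{CorProper}, it has a limit point in $U\cap\M^{p_0}$ at the end of its interval of existence. It can therefore be continued over the whole segment. Let $\sigma(w)$ be its end point. Lifts under a local diffeomorphism depend continuously on the path. Hence $\sigma:B'\to\M^{p_0}$ is a smooth section of $\Psi$, and
\begin{equation}\label{EqSigma}
\sigma(w')-\sigma(w)=\int_0^1\Gamma\bigl(\sigma(w+s(w'-w))\bigr)(w'-w)\,ds .
\end{equation}
In particular, $\sigma$ is Lipschitz from the norm of $\Hh$ to that of $W^{1,q_0}$. It thus extends to a weakly continuous map $\sigma:B\to\bar U$. By Corollary \ref{CorProper}, applied first to sequences in $B'$ and then to sequences in $B$, we have $\Psi\sigma=\mathrm{id}$, and $\sigma$ is continuous in $W^{1,2}$.

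The equation $\sigma\Psi(u)=u$ holds at $u_1$. Along a path in $U'$ that is continuous in $\M^{p_0}$, it is a closed condition, and an open one by local injectivity. So it holds on $U_1\cap\M^{p_0}$, and by density on $U_1$. Thus $O:=\Psi(U_1)=\sigma^{-1}(U_1)$ is open, and $\Psi:U_1\to O$ is a homeomorphism.

By Lemma \ref{LemLin} (c) with $k=0$, the map $\Gamma\circ\sigma$ is continuous in $L(\Hh,W^{1,q})$ for every $q<2$. So \eqref{EqSigma} extends to all $w,w'\in B$. It shows that $\sigma$ is $C^1$ in $W^{1,2-}$, with $D\sigma=\Gamma\circ\sigma$. If $\sigma$ is $C^k$ in $W^{1,2-}$, the same lemma shows that $D\sigma$ is $C^k$. Hence $\sigma$ is smooth.
\end{proof}

We can now prove our first main result.

\begin{Thm}\label{ThmMain}
Let $\Sigma$ be a closed oriented surface, $N$ a closed Riemannian manifold and $\omega$ a two-form on $N$. The charts \eqref{EqChart} make $\M=W^{1,2}(\Sigma,N)$, with its norm topology, a smooth Hilbert manifold with the following properties.
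\begin{enumerate}
\item For $1<q<2<p$, the inclusions $W^{1,p}(\Sigma,N)\to\M\to W^{1,q}(\Sigma,\R^m)$ are smooth and have injective differentials. At $u\in W^{1,p}(\Sigma,N)$, the second one identifies $T_u\M$ with $W^{1,2}(u^*TN)$.
\item The functional $\E$ from \eqref{EqEnergy} is smooth on $\M$.
\item The critical points of $\E$ on $\M$ are exactly the weak solutions of its Euler--Lagrange equation. For $\omega=0$, these are the harmonic maps. The Hessian at a critical point is the second variation on $W^{1,2}(u^*TN)$, and it is Fredholm.
\end{enumerate}
\end{Thm}

\begin{proof}
\emph{Changes of charts.} Let $\Psi'$ be a second chart, whose data we mark by primes. We evaluate all families at $u=\sigma(w)$, for $w$ in the overlap. They are then $C^\infty$-tame in $w$. A negligible family applied to $\sigma(w)$ is smooth in $W^{1,p}$ for every $p\in I$, so all remainders are smooth in $W^{1,2}$.

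Put $g:=e^te'$. Then $e'=eg$ and $gg^t=\Pi_0$. In the product $e^te'$, the transport over the scales $t\le\min(t_0,t_0')$ cancels. What remains involves only $u_t$ for $t$ between $t_0$ and $t_0'$. Hence $g$ is a smooth function of $u\in L^1$ with values in $C^\infty$. Commuting $g$ and $\Pi_0$ with $\dd$ and $\dd^\dagger$, we obtain
\[
T_{e'}\equiv T_eg,\qquad T_{e'^t}\equiv g^tT_{e^t},\qquad T_e\Pi_0\equiv T_e .
\]
Since $e'e'^t=\Pi(u)=ee^t$, it follows that $K'\equiv K$. Therefore $K_0'\equiv K_0$, and clearly $Z_0'\equiv Z_0$. This gives $X'\equiv g^tXg$ and $X'g^t\equiv g^tX$. By Lemma \ref{LemCalc} (d),
\[
\sqrt{1+X'}\;T_{e'^t}\equiv g^t\sqrt{1+X}\;T_{e^t}.
\]
Lemma \ref{LemIdent} now shows that
\[
\Psi'(\sigma(w))=g^tw+R(w)\sigma(w)
\]
with a $C^\infty$-negligible family $R$. Both summands are smooth in $W^{1,2}$. So the charts form a smooth atlas.

(a) We may assume $p<3$. Smoothness and injectivity follow from Lemma \ref{LemLin} and Proposition \ref{PropChart}. For $u\in\M^p$, the operator $L(u)$ is invertible on $\Hh^{q_0}$ and on $\Hh^p$, hence by interpolation on $\Hh$. Moreover, $e\in W^{1,p}$ maps $\Hh$ isomorphically onto $W^{1,2}(u^*TN)$.

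(b) We have $2\E(\sigma(w))=\|w\|_{1,2}^2+\kappa(\sigma(w))$. In each term of $\kappa$, the factor $G_1R_0G_2\sigma(w)$ is smooth in $W^{1,p_0}$, and $G_3\sigma(w)$ is smooth in $W^{1,q_0}$. Since $p_0$ and $q_0$ are dual exponents, their pairing is smooth.

(c) We claim that
\begin{equation}\label{EqKappa}
|D(\kappa\circ\sigma)(w)\xi|\le C\|\xi\|_{1,q_0}\qquad(w\in O,\ \xi\in\Hh).
\end{equation}
By continuity, it suffices to consider $w,\xi\in\Hh^{p_0}$. Put $V:=D\sigma(w)\xi$, so that $\|V\|_{1,q_0}\le C\|\xi\|_{1,q_0}$. By \eqref{EqLeibniz} and Proposition \ref{PropFrame} (b), the operator $\dot G_i[V]$ maps the exponent $2$ to $q_0$ and the exponent $p_0$ to $2$, with norm at most $C\|V\|_{1,q_0}$. Hence the derivatives of $G_2u$ and $G_3u$ satisfy this bound at the exponent $q_0$, and $\dot G_1[V]R_0G_2u$ satisfies it at the exponent $2$. As $R_0$ maps between any two exponents in $I$, \eqref{EqKappa} follows.

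At a critical point, \eqref{EqKappa} gives $|\langle w,\xi\rangle_1|\le C\|\xi\|_{1,q_0}$ for all $\xi\in\Hh$. Thus $\Pi_0(1+\Delta)w\in W^{-1,p_0}(E)$, and elliptic regularity gives $w\in\Hh^{p_0}$. By Corollary \ref{CorProper}, $u=\sigma(w)$ lies in $\M^{p_0}$. It is critical there, so it solves the Euler--Lagrange equation.

Conversely, every weak solution in $\M$ is smooth, by the theorems of H\'elein \cite{He} for $\omega=0$ and of Rivi\`ere \cite{Ri} in general. It is therefore critical on $\M^{p_0}$. Since $\Hh^{p_0}$ is dense in $\Hh$, it is critical on $\M$. By the same density and (a), the Hessian is the classical second variation. This is the form $\int|\nabla V|^2$ plus terms of lower order with smooth coefficients, so it is Fredholm.
\end{proof}

\begin{Rem}\label{RemSharp}
If $\dim N\ge1$, then $\M$ is not a $C^1$-submanifold of $W^{1,2}(\Sigma,\R^m)$. Suppose it were. Tangent vectors at a constant map $y$ take values in $T_yN$, so we would have $\|(1-\Pi(y))(u-y)\|_{1,2}=o(\|u-y\|_{1,2})$ as $u\to y$. Since $N$ is compact, there is a curve $\gamma:[0,1]\to N$ with $\gamma(0)=y$ and $\gamma'(1)\notin T_yN$. Let $f_n$ be a logarithmic cut-off of height $1-1/n$ and norm $o(1/n)$, with a rescaled bump of height $1/n$ added on its plateau. The bump has Dirichlet norm comparable to $1/n$, so the maps $\gamma\circ f_n$ violate the estimate.
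\end{Rem}

\section{The supersmooth structure of the space of fields}\label{ChapSSmooth}

We now extend the charts to the fields \eqref{EqFields}. The frame identifies them with sections of fixed bundles:
\[
F=ef,\quad f\in L^2(E),\qquad\psi=e\chi,\quad\chi\in\K\otimes\Lambda^{\odd},\qquad\K:=W^{1/2,2}(S\otimes E).
\]
This is a bijection, because $e$ and $e^t$ are bounded on $W^{1/2,2}$. Let $D_E:=\Pi_0D$ be the Dirac operator of $S\otimes E$. For $\phi=\sigma(w)$, the action becomes
\begin{equation}\label{EqActionChi}
\Ss=\E(\sigma(w))-\tfrac12\|f\|_2^2+\tfrac12\langle\chi,(D_E+Y)\chi\rangle_{L^2}.
\end{equation}
Here $Y=Y(w,\chi)$ is the skew-symmetric potential on $S\otimes E$, with coefficients in $\Lambda^{\ev}$, defined by
\[
\langle a,Ya'\rangle=\langle a,c(e^tde)a'\rangle+\mathcal T_\phi(d\phi,ea,ea')+\mathcal R_\phi(e\chi,e\chi,ea,ea').
\]
Its real part $Y_0(w)$ consists of the first two terms, and it is continuous in $L^2$. We only know $Y$ to be smooth in $L^{2-}$. So we remove it from the action by a second square root.

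We work on the scales $W^{\pm1/2,p}(S\otimes E)\otimes\Lambda$. By the Sobolev inequalities, a potential in $L^s$, with $s\le2$ close to $2$, maps $W^{1/2,p}$ to $W^{-1/2,q}$ for $1/q=1/p+1/s-1/2$. For $s=2$, this holds for all $\frac32\le p\le3$, and the operator is compact by approximation with bounded potentials. Consequently:
\begin{itemize}
\item A family of potentials that is locally bounded in $L^2$ and smooth in $L^{2-}$ is tame.
\item A family of potentials that is smooth in $L^\infty$ is negligible, because it factors through $L^2$.
\end{itemize}
Let $D_E^{-1}$ be the Green operator, and put $Q:=(1-\exp(\tau'D_E^2))D_E^{-1}$. This is a skew-adjoint parametrix of $D_E$. As in Chapter \ref{ChapSmooth}, we choose $\tau'>0$ small and then shrink $O$ about $\Psi(u_*)$, so that $\|QY_0\|\le\frac14$ on $W^{1/2,p}$ for all $p\in I$. Since $Y-Y_0$ is nilpotent, $QY$ is then small whenever $Y$ is tame. By duality, so is its transpose $YQ$. We define the odd coordinate by
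\begin{equation}\label{EqEta}
\eta:=\sqrt{1+QY(w,\chi)}\;\chi .
\end{equation}

\begin{Lemma}\label{LemOdd}
For each $w\in O$, \eqref{EqEta} is a bijection of $\K\otimes\Lambda^{\odd}$ which is natural in $\Lambda$. Its inverse $\chi(w,\eta)$ is locally bounded in $W^{1/2,2}$ and smooth in $W^{1/2,2-}$. The family $Y(w,\chi(w,\eta))$ is $C^\infty$-tame in $(w,\eta)$.
\end{Lemma}

\begin{proof}
Equation \eqref{EqEta} says that $\chi$ is a fixed point of $\chi\mapsto(1+QY(w,\chi))^{-1/2}\eta$. Let $\mathfrak n\subset\Lambda$ be the nilpotent ideal. If two arguments agree modulo $\mathfrak n^j$, their images agree modulo $\mathfrak n^{j+2}$. So there is a unique fixed point. It is reached by iteration from $\chi=0$, in a number of steps that depends only on $\Lambda$.

Suppose an iterate is locally bounded in $W^{1/2,2}\subset L^4$ and smooth in $W^{1/2,2-}\subset L^{4-}$. By Propositions \ref{PropFrame} and \ref{PropChart}, the corresponding potential $Y$ is locally bounded in $L^2$ and smooth in $L^{2-}$. It is therefore tame. By Lemma \ref{LemCalc} (d), the next iterate has the same two properties.
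\end{proof}

Thus $(\phi,F,\psi)\mapsto(w,f,\eta)$ identifies the fields over $\sigma(O)$ with the special points of a superdomain. This superdomain is modelled on the Hilbert superspace with even part $\Hh\oplus L^2(E)$ and odd part $\K$. Our second main result is that these superdomains fit together.

\begin{Thm}\label{ThmSuper}
The charts $(w,f,\eta)$ define a Hilbert supermanifold $\F$. Its special points are exactly the fields \eqref{EqFields}, and it has the following properties.
\begin{enumerate}
\item For $1<q<2<p$, the inclusions of fields extend to supersmooth maps
\[
\F^p\longrightarrow\F\longrightarrow\qq{\mathcal W},\qquad\mathcal W_0:=(W^{1,q}\oplus L^q)(\Sigma,\R^m),\quad\mathcal W_1:=L^q(S\otimes\R^m),
\]
which are injective on $\Lambda$-points for every $\Lambda$.
\item The action $\Ss$ extends uniquely from $\F^p$ to a supersmooth function on $\F$. At special points, the extension is given by \eqref{EqAction}.
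\end{enumerate}
\end{Thm}

\begin{proof}
\emph{Changes of charts.} Consider a second chart, and regard $g=e^te'$ as an isometry $E'\to E$. Then $w'$ is a smooth function of $w$ by Theorem \ref{ThmMain}. Furthermore, $f'=g^tf$ and $\chi'=g^t\chi$. Both $D_Eg-gD_{E'}$ and $gY'-Yg$ are equal to the potential $c(\Pi_0dg)$. It is smooth in $L^\infty$ and hence negligible. In particular, $Y'$ is tame in $(w,\eta)$. We obtain
\[
Qg\equiv QgD_{E'}Q'\equiv QD_EgQ'\equiv gQ',\qquad\text{and thus}\qquad Q'Y'g^t\equiv g^tQY .
\]
By Lemma \ref{LemCalc} (d),
\[
\eta'=\sqrt{1+Q'Y'}\;g^t\chi=g^t\eta+R(w,\eta)\,\chi(w,\eta)
\]
with a negligible family $R$. By Lemma \ref{LemOdd}, this is smooth in $W^{1/2,2}$. So the change of charts is a natural family of smooth maps between special points. By Lemma \ref{LemSkel}, it extends to a supersmooth map. The uniqueness in that lemma gives the cocycle condition, and gluing yields $\F$.

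(a) On $\M^p$, the frame is smooth in $W^{1,p}$. So $Y$ is a smooth function of $(\phi,\chi)$ with values in $L^2$, and $(w,f,\eta)$ is a smooth function of the special points of $\F^p$. In the other direction, $(\sigma(w),ef,e\chi(w,\eta))$ is smooth in the norms of $\mathcal W$, by Proposition \ref{PropChart} and Lemma \ref{LemOdd}. Lemma \ref{LemSkel} gives the two supersmooth maps.

Both maps are injective on real points. Their differentials at real points are injective, by Theorem \ref{ThmMain} (a) and the invertibility of $\sqrt{1+QY_0}$. Injectivity on $\Lambda$-points follows by induction over the powers of $\mathfrak n$. In particular, $\F$ is Hausdorff.

(b) We have $(YQ)D_E\equiv Y\equiv D_E(QY)$. Lemma \ref{LemCalc} (d) therefore gives
\[
\sqrt{1+YQ}\;D_E\,\sqrt{1+QY}\equiv D_E(1+QY)\equiv D_E+Y .
\]
Inserting this into \eqref{EqActionChi}, we find
\[
\Ss=\E(\sigma(w))-\tfrac12\|f\|_2^2+\tfrac12\langle\eta,D_E\eta\rangle_{L^2}+\langle\chi,R(w,\eta)\chi\rangle_{L^2}
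\]
with another negligible family $R$. The last term is smooth in $(w,\eta)$, because $\chi$ is smooth in $W^{1/2,q_0}$ and $R\chi$ is smooth in the dual space $W^{-1/2,p_0}$. By Lemma \ref{LemSkel}, $\Ss$ defines a supersmooth function in each chart. These functions agree on overlaps and restrict to $\Ss$ on $\F^p$, since they do so at special points. The extension is unique, because the special points with $\phi\in\M^p$ are dense among all special points.
\end{proof}

The usual local theory of critical points now applies to $\Ss$ and $\E$ themselves, on neighbourhoods that are open in the critical norms.

\begin{Cor}\label{CorMorse}
Let $\phi$ be a critical point of $\E$, and let $k$ be the nullity of the second variation. Let $l$ be the nullity of the Dirac operator along $\phi$, including the potential $\mathcal T_\phi(d\phi,\cdot,\cdot)$. Near $(\phi,0,0)$, there are supersmooth coordinates $(x,y)$ on $\F$, with $x\in\R^{k|l}$, in which
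\[
\Ss=s(x)+\tfrac12\mathcal B(y,y).
\]
Here $\mathcal B$ is a constant nondegenerate form. Thus the critical locus of $\Ss$ in this neighbourhood is that of a function $s$ on a superdomain of dimension $k|l$.

Likewise, a $W^{1,2}$-neighbourhood of $\phi$ has smooth coordinates $(x,y_+,y_-)$, with $x\in\R^k$, in which
\[
\E=\E(\phi)+s_0(x)+\|y_+\|^2-\|y_-\|^2
\]
and $s_0$ vanishes to second order at the origin.
\end{Cor}

\begin{proof}
The second statement is the splitting lemma of Gromoll and Meyer \cite{GM}. It applies to smooth functions on Hilbert space with Fredholm Hessian, and hence to $\E$ by Theorem \ref{ThmMain}.

For the first statement, we repeat the usual proof on $\Lambda$-points. The inverse function theorem holds for Banach superdomains. Indeed, let a supersmooth map have invertible differential at a real point, and restrict it to a small neighbourhood of that point. It is then bijective on real points, and by induction over the powers of $\mathfrak n$ on all $\Lambda$-points. Its inverse is natural and smooth, with $\Lambda^{\ev}$-linear differential.

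The Hessian of $\Ss$ at $(\phi,0,0)$ is the direct sum of the second variation of $\E$, the form $-\|f\|_2^2$, and the form of the Dirac operator in the statement. It is Fredholm, with a kernel of dimension $k|l$. Let $x$ and $y$ be coordinates on the kernel and on a complement, and let $\mathcal B$ be the Hessian on the complement. Apply the inverse function theorem to $(x,y)\mapsto(x,\partial_y\Ss)$. After a translation of $y$ depending on $x$, we have $\partial_y\Ss(x,0)=0$. Taylor's formula then gives
\[
\Ss=s(x)+\tfrac12\mathcal B(\mathcal A(x,y)y,y),
\]
where $\mathcal A$ is supersmooth, symmetric with respect to $\mathcal B$, and $\mathcal A(0,0)=1$. By the inverse function theorem again, we may use $\mathcal A(x,y)^{1/2}y$ as the new coordinate $y$.
\end{proof}

\end{document}
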